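\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sfs}{\mathsf{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Asymptotics of the resolvent norm for quadratic operators]{Asymptotics of the resolvent norm for partially elliptic quadratic differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a complex quadratic form on $\R^{2n}$ with nonnegative real part and trivial singular space. For every $z$ interior to the range of $q$ and outside the sector generated by the spectrum, we prove that $\|(q^w(x,hD_x)-z)^{-1}\|$ is asymptotic to $c\,h^{\delta-1}e^{A/h}$ as $h\to0$. The numbers $A$ and $\delta$ are read from complex trajectories with real endpoints. Off finitely many rays $\delta=1/2$, and we show that other values occur. Off countably many rays we compute $c$. We also give a two-sided estimate in the whole resolvent set, which replaces the known bound $\exp(Ch^{-1-2k_0})$ by $\exp(Ch^{-1})$ and quantifies the effect of Jordan blocks.
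\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The resolvent of a non-normal quadratic operator can be exponentially large far from the spectrum. For elliptic symbols, lower bounds $e^{1/(Ch)}$ follow from \cite{DSZ}, \cite{PS}. Hitrik, Sj\"ostrand and Viola \cite{HSV} proved upper bounds $e^{C/h}$, with a logarithmic loss near the spectrum when there are Jordan blocks. Viola \cite[Theorem 1.1]{Vi} treated symbols with trivial singular space, such as that of the Kramers--Fokker--Planck operator, and obtained $\exp(Ch^{-1-2k_0})$. Here the integer $k_0$ measures the failure of ellipticity. Blow-up of the resolvent in this class was shown in \cite{OPP}.

Asymptotics for the norm itself were found in dimension one by Bordeaux Montrieux \cite{BM}, for first-order model operators and for more general operators near the boundary of the range of the symbol. In that setting the resolvent is nearly of rank one. In higher dimension the energy surface $q^{-1}(z)$ has positive dimension and may be unbounded, and no such reduction is available.

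We prove an asymptotic formula for the norm in every dimension, under the hypotheses of \cite{Vi}. It holds at every interior point of the range of $q$ outside the spectral sector, with no nondegeneracy assumption. We also sharpen the bound of \cite{Vi} in the whole plane.

\subsection{Background on quadratic operators}

Let $\sigma((x,\xi),(y,\eta))=\xi\cdot y-\eta\cdot x$. For a quadratic form $q:\R^{2n}\to\C$, we view the Hamilton field $H_q=2F$ as a $\sigma$-antisymmetric matrix, so that $q(X)=\sigma(X,FX)$. We assume throughout that
\begin{equation}\label{hyp}
\re q\geq0,\qquad \bigcap_{j=0}^{k_0}\ker\big((\re F)(\im F)^j\big)=\{0\}\quad\text{for some }k_0.
\end{equation}
We write $Q=q^w(x,D_x)$ for the Weyl quantization, with maximal domain in $L^2(\R^n)$, and
\[
R_h(z)=(q^w(x,hD_x)-z)^{-1}.
\]
Scaling gives $\|R_h(z)\|=h^{-1}\|(Q-z/h)^{-1}\|$.

The following facts are in \cite{HPS} and \cite[Section 1.2, Proposition 2.1]{Vi}. The eigenvalues of $H_q$ are $\pm i\omega_1,\dots,\pm i\omega_n$ with $\re\omega_j>0$, and the spectrum of $Q$ consists of the numbers
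\[
\mu_\alpha=\sum_j(\alpha_j+\tfrac12)\omega_j,\qquad\alpha\in\mathbb N_0^n.
\]
Let $\Lambda^\pm$ be the sum of the generalized eigenspaces for the $\pm i\omega_j$. These spaces are Lagrangian, and the Hermitian form
\[
B(Z)=-i\sigma(Z,\bar Z)
\]
is positive definite on $\Lambda^+$ and negative definite on $\Lambda^-$. In particular they contain no nonzero real vector. We write $Z=Z_++Z_-$ with $Z_\pm\in\Lambda^\pm$.

A complex linear canonical map $\kappa$ is \emph{positive} if $B(\kappa Z)\geq B(Z)$ for all $Z$, and \emph{strictly positive} if equality forces $Z=0$. We put
\[
\nn(\kappa)=\prod_{\mu\in\operatorname{Spec}(\bar\kappa^{-1}\kappa)}\min(1,|\mu|)^{1/4},
\]
counting multiplicities. Finally, let
\[
\kappa_t=\exp(-itH_q),\qquad\Omega=\{t\in\C:\kappa_t\text{ is positive}\}.
\]

\subsection{Statement of results}

Let $\Sigma$ be the interior of $q(\R^{2n})$, and let $\Gamma$ be the closed convex cone generated by the $\omega_j$. Fix $z\in\Sigma\setminus\Gamma$, so that $\re z>0$. Replacing $(q,z)$ by $(\bar q,\bar z)$ does not change $\|R_h(z)\|$, so we assume that $\arg z>\arg\omega_j$ for all $j$. Define
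\[
A(z)=\sup\{\re(tz):\im t\geq0,\ t\notin\Omega\}.
\]
A \emph{dominant trajectory} is a triple $(t,X,Y)\in\C\times\R^{2n}\times\R^{2n}$ with
\[
\im t\geq0,\qquad\re(tz)=A(z),\qquad Y=\kappa_tX,\qquad q(X)=q(Y)=z.
\]
We will see that these form a nonempty compact set $\mathcal T$. Let
\[
k(X)=\min\{k\geq1:(z^{-1}H_q)^kX\notin\R^{2n}\},\qquad
\delta(z)=\min_{\mathcal T}\Big(\frac1{4k(X)}+\frac1{4k(Y)}\Big).
\]

\begin{theorem}\label{tMain}
Assume \eqref{hyp} and let $z\in\Sigma\setminus\Gamma$. Then $0<A(z)<\infty$ and $0<\delta(z)\leq1/2$, and there is $c(z)\in(0,\infty)$ such that
\[
\|R_h(z)\|=\big(c(z)+o(1)\big)\,h^{\delta(z)-1}e^{A(z)/h},\qquad h\to0^+.
\]
\end{theorem}

To describe $c(z)$, let $b=\{\re q,\im q\}$. Suppose that $(t,X,Y)\in\mathcal T$ and $b(X)b(Y)\neq0$. The tangent spaces of $q^{-1}(z)\subset\R^{2n}$ at $X$ and $Y$ are then symplectic. Call their complexifications $V_X$ and $V_Y$. Since $\ker dq(Y)=V_Y\oplus\C H_qY$, there is a unique linear map
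\[
P:V_X\to V_Y,\qquad PZ\in\kappa_tZ+\C H_qY.
\]
It is the linearized Poincar\'e map of the trajectory.

\begin{theorem}\label{tConstant}
Suppose in addition that $z$ is a regular value of $q:\R^{2n}\to\C$. Then $\delta(z)=1/2$, and $b(X)>0>b(Y)$ on $\mathcal T$. If also $A$ is real-differentiable at $z$, then
\[
c(z)=\sqrt\pi\,\max_{\mathcal T}\frac{\nn(P)}{|b(X)\,b(Y)|^{1/4}}.
\]
\end{theorem}

The critical values of $q$ form a semialgebraic cone of measure zero, hence lie on finitely many rays. The function $A$ is convex and homogeneous, hence differentiable off countably many rays. When $n=1$ we have $\nn(P)=1$, and the constant has the form found in \cite{BM}.

The exponent does change on some critical rays.

\begin{proposition}\label{pExample}
For each $k\geq2$ there is $q$ with $\re q$ positive definite, in dimension $n=4k+2$, such that $1\in\Sigma\setminus\Gamma$ and $\delta(1)=\frac14+\frac1{4k}$.
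\end{proposition}

Inside $\Gamma$ the eigenvalues accumulate as $h\to0$, and we do not obtain an asymptotic formula there. The following coarser estimate holds everywhere. Index the $\omega_j$ by a Jordan basis of $H_q|_{\Lambda^+}$, let $r_j$ be the size of the block containing the index $j$, and put $\nu_\alpha=\sum_j\alpha_j(r_j-1)$.

\begin{theorem}\label{tGlobal}
Assume \eqref{hyp}. For all $h>0$ and all $z\notin\{h\mu_\alpha\}$, with $N=1+\max(\re z,0)/h$,
\[
\log\big(1+h\|R_h(z)\|\big)=\sup_\alpha\,(1+\nu_\alpha)\log\Big(1+\frac{hN}{|z-h\mu_\alpha|}\Big)+\BigO(N).
\]
The implied constant depends only on $q$.
\end{theorem}

If $d$ is the distance from $z$ to the spectrum, this gives $h\|R_h(z)\|\leq(2+hN/d)^{CN}$. If $F$ is diagonalizable, it gives $h\|R_h(z)\|\leq e^{CN}(1+hN/d)$. So both bounds in \cite[Theorem 1.1]{Vi} hold with $h^{-1}$ in place of $h^{-1-2k_0}$, and with only $\re z$ bounded above. Theorem \ref{tMain} shows that $h^{-1}$ is optimal.

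\subsection{Plan of the paper}

We write the resolvent as an integral of $e^{-t(Q-z/h)}$ along a path in $\Omega$. Resolvent bounds were derived from semigroups in \cite{Bo} and \cite{Sj}, and the complex times for which $e^{-tQ}$ is bounded were determined by Aleman and Viola \cite{AV}. Section \ref{sGauss} computes this semigroup on coherent states, and Section \ref{sGeom} studies the dominant trajectories. Theorems \ref{tMain} and \ref{tConstant} are proved in Sections \ref{sMain} and \ref{sConstant}. Section \ref{sExamples} evaluates the formula for a Kramers--Fokker--Planck operator and proves Proposition \ref{pExample}. Section \ref{sGlobal} proves Theorem \ref{tGlobal}.

\section{The semigroup at complex times}\label{sGauss}

\subsection{Gaussian operators}

For $Z=(y,\eta)\in\C^{2n}$ let $\ell_Z=\eta\cdot x-y\cdot D_x$ and $T_Z=e^{i\ell_Z}$. The shift $T_Z$ is unitary for real $Z$. For complex $Z$ we apply it only to polynomials times Gaussians, on which the exponential series converges. We have
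\[
[\ell_Z,\ell_Z^*]=B(Z),\qquad T_Z^*=T_{-\bar Z},\qquad T_ZT_{Z'}=e^{\frac i2\sigma(Z,Z')}T_{Z+Z'}.
\]
Let $a=(x+iD_x)/\sqrt2$, $u_0=\pi^{-n/4}e^{-x^2/2}$, and $e_y=e^{y\cdot a^*}u_0$. The \emph{Bargmann kernel} of an operator $U$ is the entire function $\langle Ue_y,e_{\bar x}\rangle$ of $(x,y)\in\C^{2n}$. We recall the calculus of the oscillator semigroup.

\begin{proposition}\label{pOsc}
To each positive $\kappa$ corresponds a contraction $U_\kappa$ on $L^2(\R^n)$, defined up to sign and continuous on the Schwartz space, with the following properties.
\begin{enumerate}
\item $U_\kappa\ell_Z=\ell_{\kappa Z}U_\kappa$ for all $Z$, and this determines $U_\kappa$ up to a scalar.
\item $U_{\kappa\kappa'}=\pm U_\kappa U_{\kappa'}$. If $\kappa$ is real, $U_\kappa$ is unitary. If $r$ is a quadratic form with $\re r\geq0$, then $U_{\exp(-iH_r)}=\pm e^{-r^w}$.
\item The Bargmann kernel of $U_\kappa$ is $\pm(\det\varphi''_{xy})^{1/2}e^{\varphi(x,y)}$ for a quadratic form $\varphi$.
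\item $\|U_\kappa\|=\nn(\kappa)$.
\end{enumerate}
\end{proposition}

See \cite[Section 5]{Ho} and \cite{Howe} for (1) and (2), and \cite{BK}, \cite{Hi} for (3). For strictly positive $\kappa$, property (4) is \cite[Theorem 1.3]{Vi2}, which builds on \cite{Ho83}. The general case follows by multiplying by $e^{-\eps(x^2+D_x^2)}$ and letting $\eps\to0$, since these contractions tend strongly to $1$ and $\nn$ is continuous.

After a real canonical change of variables we may assume that $\Lambda^+=\{(y,iy)\}$. Then $[Q,a]=-Ma$ for a matrix $M$ with eigenvalues $\omega_j$. For $t\in\Omega$, property (1) gives $aU_{\kappa_t}=U_{\kappa_t}e^{-tM}a$. Hence $U_{\kappa_t}u_0\in\C u_0$ and $\varphi''_{xy}=e^{-tM}$. By (3), one of the operators $\pm U_{\kappa_t}$ maps $u_0$ to $e^{-t\mu_0}u_0$. Call it $E(t)$. Then
\begin{equation}\label{eE}
E(t)T_Zu_0=e^{-t\mu_0}T_{\kappa_tZ}u_0,\qquad t\in\Omega,\quad Z\in\C^{2n}.
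\end{equation}
Thus $E$ is a strongly continuous family of contractions on $\Omega$, equal to $e^{-tQ}$ for $t\geq0$. The right side of \eqref{eE} is entire in $t$, so it solves $\partial_tu=-Qu$ for all $t$.

\subsection{Coherent states}

Let $v_0$ be a normalized Gaussian annihilated by $\ell_Z^*$ for all $Z\in\Lambda^-$. The Gaussian integral $\langle u_0,v_0\rangle$ is nonzero. From $T_W=e^{\frac i2\sigma(W_+,W_-)}T_{W_-}T_{W_+}$ we obtain, for complex $Z$ and $Z'$,
\[
\langle T_Zu_0,T_{\overline{Z'}}v_0\rangle=\langle u_0,v_0\rangle e^{\Psi(Z,Z')},
\]
where
\[
\Psi(Z,Z')=\tfrac i2\sigma(Z,Z')+\tfrac i2\sigma\big((Z-Z')_+,(Z-Z')_-\big).
\]
Note that $\Psi(\kappa_tZ,\kappa_tZ')=\Psi(Z,Z')$.

By the \emph{kernel} of a bounded operator $U$ we mean $(2\pi)^{-n}\langle UT_Xu_0,T_Yv_0\rangle$, for $X,Y\in\R^{2n}$. The map $u\mapsto(2\pi)^{-n/2}\langle u,T_Xu_0\rangle$ is an isometry into $L^2(\R^{2n})$, and likewise with $v_0$. So $\|U\|$ equals the norm of the integral operator with this kernel. We use the same letter for a kernel and its integral operator.

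\begin{lemma}\label{lPhase}
Uniformly for $t$ in a compact subset of $\Omega$ and for real $X,Y$, we have $\re\Psi(\kappa_tX,Y)\leq-c|\kappa_tX-Y|^2$ with $c>0$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_t$, $\Delta=\kappa X-Y$, and $Z=X-\kappa^{-1}\Delta_+$, so that $\kappa Z=Y+\Delta_-$. Then
\begin{align*}
B(\kappa Z)&=B(\Delta_-)+2\im\sigma(\Delta_-,Y),\\
B(Z)&=B(\kappa^{-1}\Delta_+)-2\im\sigma(\Delta_+,Y+\Delta_-).
\end{align*}
Subtracting gives
\[
-4\re\Psi(\kappa X,Y)=\big(B(\kappa Z)-B(Z)\big)+B(\kappa^{-1}\Delta_+)-B(\Delta_-).
\]
The first term is nonnegative, and the other two control $|\Delta|^2$.
\end{proof}

\section{Dominant trajectories}\label{sGeom}

In Sections \ref{sGeom}--\ref{sConstant} the point $z$ is fixed. We write $A=A(z)$, $\delta=\delta(z)$, and
\[
p=q/z,\qquad H=H_p,\qquad t(\tau)=\frac A{\re z}+\frac{i\tau}z,\qquad\kappa^\tau=\kappa_{t(\tau)}=e^{\tau H}\kappa^0.
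\]
For $\tau\geq0$, the point $t(\tau)$ runs over the half-line $\re(tz)=A$, $\im t\geq0$. We therefore label dominant trajectories by $(\tau,X,Y)$.

Since $\re(i\omega_j/z)>0$, the flow $e^{sH}$, $s\in\R$, is hyperbolic, with unstable space $\Lambda^+$ and stable space $\Lambda^-$. In particular, for bounded real $s$,
\begin{equation}\label{eMove}
|e^{sH}Z-Z|\geq c|s|\,|Z|.
\end{equation}

\begin{lemma}\label{lPath}
We have $0<A<\infty$, and $\Omega$ contains every $t$ with $\im t\geq0$ and $\re(tz)\geq A$. There are $\tau_1>0$ and $\theta\in\R$ such that $\re(e^{i\theta}z)<0$ and $t(\tau_1)+e^{i\theta}[0,\infty)\subset\Omega$. The map $\kappa^\tau$ is strictly positive for $\tau=0$ and for $\tau\geq\tau_1$, but not for every $\tau\in(0,\tau_1)$.
\end{lemma}

\begin{proof}
Using the polarization of $q$, we have
\begin{equation}\label{eDeriv}
B(\kappa_tZ)=B(Z)+4\re\big(t\,q(Z,\bar Z)\big)+\BigO(|t|^2).
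\end{equation}
So $B(\kappa_tZ)$ is nondecreasing in $t\geq0$. If it is constant on $[0,\eps]$, then $(\re F)\kappa_tZ=0$ there. Hence $\kappa_tZ=e^{2t\im F}Z$, and \eqref{hyp} gives $Z=0$. Thus $\kappa_t$ is strictly positive for $t>0$.

Choose $\theta$ strictly between $\pi/2-\arg z$ and $\pi/2-\max_j\arg\omega_j$. As $t\to\infty$ in the sector $0\leq\arg t\leq\theta$, both $\kappa_t|_{\Lambda^-}$ and $\kappa_t^{-1}|_{\Lambda^+}$ tend to $0$. Writing $Z=\kappa_t^{-1}W_++W_-$, we get
\[
B(\kappa_tZ)-B(Z)=B(W_+)-B(W_-)+o(|W|^2).
\]
So $\kappa_t$ is strictly positive far out in this sector. This region contains $t(\tau)+e^{i\theta}[0,\infty)$ for all large $\tau$.

We have $\re(tz)\leq0$ for $\theta\leq\arg t\leq\pi$. Hence the set of $t\notin\Omega$ with $\im t\geq0$ and $\re(tz)>0$ is bounded. It is also nonempty. Indeed, $z\in\Sigma$ provides a real $X$ with $\im p(X)>0$, so $is/z\notin\Omega$ for small $s>0$ by \eqref{eDeriv}, and $\Omega$ is closed. Therefore $0<A<\infty$. The supremum is attained at a limit of points outside $\Omega$, and there $\kappa_t$ is not strictly positive. The stated inclusion in $\Omega$ follows from the definition of $A$, since $\Omega$ is closed.
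\end{proof}

\begin{lemma}\label{lEnds}
If $\tau\geq0$ and both $X\neq0$ and $Y=\kappa^\tau X$ are real, then $0<\tau<\tau_1$ and $p(X)>0$. The set $\mathcal T$ is nonempty and compact. On $\mathcal T$ the numbers $k(X)$ and $k(Y)$ are bounded, and as $s\to0$ in $\R$,
\begin{equation}\label{eFlat}
B(e^{sH}X)=\BigO(s^{2k(X)}),\qquad B(e^{sH}Y)=\BigO(s^{2k(Y)}).
\end{equation}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa^\tau$. Since $B(Y)=B(X)=0$, Lemma \ref{lPath} gives $0<\tau<\tau_1$. For small $(w,Z)\in\C\times\C^{2n}$ with $\re w\geq0$, we have $t(\tau)+w/z\in\Omega$. Taylor expansion gives
\begin{equation}\label{eSecond}
\begin{aligned}
0&\leq B\big(e^{-iwH}\kappa(X+Z)\big)-B(X+Z)\\
&=4\re(wp(X))+\mathcal E(w,Z)+\BigO\big((|w|+|Z|)^3\big),
\end{aligned}
\end{equation}
where
\[
\mathcal E(w,Z)=B(\kappa Z-iwHY)-B(Z)+2\re\big(w\,\sigma(Z,HX)\big).
\]
Hence $p(X)\geq0$. Suppose that $p(X)=0$. Then $\mathcal E\geq0$ for $\re w\geq0$, and so everywhere, since $\mathcal E$ is even. Adding $\mathcal E(-i,Z)$ and $\mathcal E(1,iZ)$ gives $B(\kappa Z-HY)\geq B(Z)$. For $Z=(HX)_+$ this reads $B((HY)_-)\geq B((HX)_+)$. Both vectors must vanish, so $HX=0$, which is impossible.

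Next take $\tau\geq0$ such that $\kappa$ is not strictly positive. A null vector $Z$ of the nonnegative form $B\circ\kappa-B$ satisfies
\[
\sigma(\kappa Z,\bar\kappa W)=\sigma(Z,W)=\sigma(\bar\kappa Z,\bar\kappa W)\quad\text{for all }W.
\]
So the real matrix $\im\kappa$ has a nontrivial kernel. A real vector in it, scaled so that $p(X)=1$, gives a dominant trajectory. By compactness and homogeneity, the first assertion also gives
\begin{equation}\label{eCoercive}
|X|^2+|Y|^2\leq C\big(|p(X)|+|\kappa^\tau X-Y|^2\big)
\end{equation}
for all real $X,Y$ and $0\leq\tau\leq\tau_1$. So $\mathcal T$ is compact.

If $e^{sH}X$ is real for all $s$, then $\im e^{sH}X_+=-\im e^{sH}X_-\to0$ as $s\to+\infty$. As $\im$ is injective on $\Lambda^+$, this forces $X_+=0$ and then $X=0$. So $k$ is finite on nonzero real vectors. It is upper semicontinuous, hence bounded on compact sets of such vectors.

Finally let $(\tau,X,Y)\in\mathcal T$ and $k=k(X)$. For $j\leq k-2$, the vectors $H^jX$ and $H^{j+1}X$ are real, so $H^jX$ lies in the radical of the form $\im p$. By \eqref{eDeriv},
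\[
\partial_sB(e^{sH}X)=-4(\im p)\big(e^{sH}X,\overline{e^{sH}X}\big)=\BigO(s^{2k-2}).
\]
Moreover $B(e^{sH}X)\leq B(\kappa^{\tau-s}e^{sH}X)=B(Y)=0$ for small $s$ of either sign. So the coefficient of $s^{2k-1}$ vanishes too. The same argument applies to $Y$, using $B(e^{sH}Y)=B(\kappa^{\tau+s}X)\geq0$.
\end{proof}

\section{Proof of Theorem \ref{tMain}}\label{sMain}

We reduce the resolvent to an oscillatory integral and bound it above and below by the same power of $h$. We then show that the normalized norm converges.

\subsection{Reduction to an oscillatory integral}

Let $\lambda=1/h$. Let $\gamma\subset\Omega$ consist of the segments $[0,t(0)]$ and $[t(0),t(\tau_1)]$, followed by the ray of Lemma \ref{lPath}. Then
\[
(Q-\lambda z)^{-1}=\int_\gamma e^{\lambda tz}E(t)\,dt.
\]
To check this, apply $Q-\lambda z$ to the integral on the total set $\{T_Xu_0\}$ and use \eqref{eE}. The first and last pieces of $\gamma$ contribute $\BigO(\lambda^{-1}e^{\lambda A})$. Hence
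\begin{equation}\label{eReduce}
\|R_h(z)\|=\frac{\lambda e^{\lambda A}}{|z|}\big(\|\mathcal R\|+\BigO(\lambda^{-1})\big),\qquad\mathcal R=\int_0^{\tau_1}e^{i\lambda\tau}E(t(\tau))\,d\tau.
\end{equation}
The kernel of $\mathcal R$ is
\[
K(Y,X)=\int_0^{\tau_1}m(\tau)e^{f(\tau,X,Y)}\,d\tau,\qquad f=i\lambda\tau+\Psi(\kappa^\tau X,Y),
\]
with $m(\tau)=(2\pi)^{-n}\langle u_0,v_0\rangle e^{-t(\tau)\mu_0}$. We must show that $\lambda^\delta\|K\|$ has a finite positive limit.

Put $\Delta=\kappa^\tau X-Y$ and $\rho=1+|X|+|Y|$. Lemma \ref{lPhase} and the identity $\sigma(HZ,Z)=-2p(Z)$ give
\begin{equation}\label{ef}
\re f\leq-c|\Delta|^2,\qquad\partial_\tau f=i(\lambda-p(X))+\BigO(\rho|\Delta|).
\end{equation}

\subsection{The upper bound}

\begin{lemma}\label{lSchur}
For $c>0$ let $I_c(Y,X)=\int_0^{\tau_1}e^{-c|\Delta|^2}\,d\tau$. Then $\rho^{2\delta}I_c$ is bounded on $L^2(\R^{2n})$.
\end{lemma}

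\begin{proof}
Let $(\tau_0,X_0,Y_0)\in\mathcal T$, and put $k_+=k(Y_0)$ and $k_-=k(X_0)$. Choose an interval around $\tau_0$ and a conic neighborhood of $(X_0,Y_0)$, small enough that on their product $\mathcal V$ the following hold:
\begin{itemize}
\item $|X|$ and $|Y|$ are comparable;
\item a fixed component of $\partial_\tau^{k_+}\im(\kappa^\tau X)$ has modulus at least $|X|/C$;
\item a fixed component of $\partial_\tau^{k_-}\im((\kappa^\tau)^{-1}Y)$ has modulus at least $|Y|/C$.
\end{itemize}
We use van der Corput's sublevel estimate (see \cite{CCW}): if $g$ is real and $|g^{(k)}|\geq R$ on an interval, then $\{|g|\leq r\}$ has measure at most $C_k(r/R)^{1/k}$. It implies $\int e^{-cg^2}\leq CR^{-1/k}$. Integrating first in $Y$, or first in $X$, we find
\[
\sup_X\iint1_{\mathcal V}\,\rho^{1/k_+}e^{-c|\Delta|^2}\,dY\,d\tau<\infty,\qquad
\sup_Y\iint1_{\mathcal V}\,\rho^{1/k_-}e^{-c|\Delta|^2}\,dX\,d\tau<\infty.
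\]
Since $\rho^{2\delta}\leq(\rho^{1/k_+}\rho^{1/k_-})^{1/2}$, the Cauchy--Schwarz inequality shows that $\mathcal V$ contributes a bounded operator. Finitely many such sets cover $\mathcal T$. Outside their union $|\Delta|\geq(|X|+|Y|)/C$, by Lemma \ref{lEnds} and compactness. That region contributes a Hilbert--Schmidt operator.
\end{proof}

Below we absorb powers of $|\Delta|$ into $e^{-c|\Delta|^2}$ by decreasing $c$. Integrating $\partial_\tau(me^f)$ and using \eqref{ef} gives
\[
|\lambda-p(X)|\,|K|\leq C\rho I_c.
\]
The boundary terms are covered by this bound, because they are $\BigO(e^{-c\rho^2})$ and $|\Delta|\leq C\rho$.

Let $L\geq1$ and $\lambda\geq4L^2$. By \eqref{eCoercive}, $\rho\leq C(\sqrt\lambda+|\lambda-p(X)|^{1/2}+|\Delta|)$. If $|\lambda-p(X)|>L\sqrt\lambda$, it follows that
\[
\frac\rho{|\lambda-p(X)|}\leq\frac CL(1+|\Delta|)\min\Big(1,\frac\rho{\sqrt\lambda}\Big)\leq\frac CL(1+|\Delta|)\,\rho^{2\delta}\lambda^{-\delta}.
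\]
Lemma \ref{lSchur} now gives
\begin{equation}\label{eEnergy}
\big\|K\,1_{\{|\lambda-p(X)|>L\sqrt\lambda\}}\big\|\leq CL^{-1}\lambda^{-\delta}.
\end{equation}
On the remaining set $\rho^2\geq\lambda/C$, and Lemma \ref{lSchur} applies directly. Thus $\|K\|\leq C\lambda^{-\delta}$.

\subsection{The lower bound}

Choose $(\tau_0,X_0,Y_0)\in\mathcal T$ attaining $\delta$. Let
\[
X=\sqrt\lambda X_0,\quad Y=\sqrt\lambda Y_0,\quad d_-=\lambda^{-1/(2k(X_0))},\quad d_+=\lambda^{-1/(2k(Y_0))}.
\]
The function $g(\tau)=(2\pi)^nm(\tau)e^{f(\tau,X,Y)}$ is $\BigO(e^{-c\lambda(\tau-\tau_0)^2})$ on $[0,\tau_1+2]$, by Lemma \ref{lPhase} and \eqref{eMove}. The phase $f/\lambda$ does not depend on $\lambda$. At $\tau_0$ it is imaginary and stationary, and its second derivative has negative real part. By dominated convergence, $\sqrt\lambda\,|\int g\,d\tau|$ has a positive limit.

We test $\mathcal R$ on coherent states spread along the flow. With $\chi(s)=e^{is(\lambda-\mu_0/z)}$, let
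\[
u^s=\chi(s)T_{e^{sH}X}u_0,\qquad v^s=\overline{\chi(s)}\,T_{\overline{e^{-sH}Y}}v_0,
\]
and put $u=\int_0^{d_-}u^s\,ds$ and $v=\int_0^{d_+}v^s\,ds$. By \eqref{eE} and the invariance of $\Psi$,
\[
\langle\mathcal Ru^s,v^{s'}\rangle=\int_0^{\tau_1}g(\tau+s+s')\,d\tau.
\]
This is independent of $s,s'$ up to $\BigO(e^{-c\lambda})$. So $|\langle\mathcal Ru,v\rangle|\geq c\,d_-d_+\lambda^{-1/2}$.

To bound $\|u\|$, use $T_Z=e^{-B(Z)/4}T_{\re Z}T_{i\im Z}$ with $Z=e^{sH}X$ and $0\leq s\leq d_-$. Here $\im Z$ is bounded by the definition of $k$, and $B(Z)$ is bounded by \eqref{eFlat}. So $u^s$ is the shift by $\re e^{sH}X$ of a function in a bounded subset of the Schwartz space. These centers move with velocity $\sqrt\lambda(\re HX_0+o(1))$, and $\re HX_0\neq0$ because $\sigma(X_0,HX_0)=2$. Therefore
\[
|\langle u^s,u^{s'}\rangle|\leq\frac C{1+\lambda(s-s')^2},\qquad\|u\|^2\leq Cd_-\lambda^{-1/2}.
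\]
In the same way $\|v\|^2\leq Cd_+\lambda^{-1/2}$. Hence $\|K\|\geq c(d_-d_+)^{1/2}=c\lambda^{-\delta}$.

\subsection{Localization near one orbit}

Choose Hermitian norms on $\Lambda^\pm$ whose logarithmic derivatives along $e^{sH}$ are positive on $\Lambda^+$ and negative on $\Lambda^-$. If $Z_+\neq0$ and $Z_-\neq0$, we can write uniquely
\[
Z=e^{\sfs(Z)H}\Theta(Z),\qquad\sfs(Z)\in\R,\qquad|\Theta(Z)_+|=|\Theta(Z)_-|.
\]
The maps $\sfs$ and $\Theta$ are real analytic and homogeneous of degrees $0$ and $1$, and $\Theta$ is constant on orbits. They are defined at every nonzero point of the closed cone $\R^{2n}\cup\bigcup_{0\leq\tau\leq\tau_1}\kappa^\tau\R^{2n}$. By compactness and homogeneity, $\sfs$ is bounded on this cone, and
\begin{equation}\label{eLip}
|\Theta(\kappa^0X)-\Theta(Y)|+|X|\,|\tau-\tau(X,Y)|\leq C|\Delta|,
\end{equation}
where $\tau(X,Y)=\sfs(Y)-\sfs(\kappa^0X)$.

Fix $L\geq1$. For $Z\in\C^{2n}$, let $\mathcal D=\mathcal D(\lambda,Z)$ be the set of $(\tau,X,Y)$ with $0\leq\tau\leq\tau_1$ and
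\begin{gather}
\re f\geq-L,\qquad|\lambda-p(X)|\leq L\sqrt\lambda,\label{eCut1}\\
|\Theta(\kappa^0X)-Z|\leq L,\qquad|\Theta(Y)-Z|\leq L.\label{eCut2}
\end{gather}
Let $K_Z=\int1_{\mathcal D}\,me^f\,d\tau$. Define $K'$ in the same way, imposing only \eqref{eCut1}.

\begin{lemma}\label{lLoc}
For $\lambda\geq4L^2$, with $C$ independent of $L$,
\[
\|K-K'\|\leq CL^{-1}\lambda^{-\delta},\qquad\Big|\,\|K\|-\sup_Z\|K_Z\|\,\Big|\leq CL^{-1}\lambda^{-\delta}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eEnergy} and Lemma \ref{lSchur}, since $|e^f|\leq e^{-L/2}e^{-c|\Delta|^2}$ where $\re f<-L$.

We have $K_Z=\chi_Z^+K'\chi_Z^-$, where $\chi_Z^-(X)$ and $\chi^+_Z(Y)$ are the indicator functions of the conditions \eqref{eCut2}. So $\|K_Z\|\leq\|K'\|$. Let $v_L$ be the volume of a ball of radius $L$ in $\C^{2n}$, and let $K''=v_L^{-1}\int K_Z\,dZ$. Since $v_L^{-1}\int\|\chi_Z^\pm u\|^2\,dZ=\|u\|^2$, the Cauchy--Schwarz inequality gives $\|K''\|\leq\sup_Z\|K_Z\|$. By \eqref{eLip}, the integrand of $K''$ is that of $K'$ times $1+\BigO(|\Delta|/L)$. Lemma \ref{lSchur} then gives $\|K'-K''\|\leq CL^{-1}\lambda^{-\delta}$.
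\end{proof}

\begin{lemma}\label{lTube}
For $\lambda$ large depending on $L$, and uniformly in $Z$, the Hilbert--Schmidt norm of $K_Z$ is $\BigO_L(\lambda^{-\delta})$. On $\mathcal D$ we have $f=f_1(X)+f_2(Y)+\BigO_L(1)$, for functions $f_1,f_2$ depending on $(\lambda,Z)$.
\end{lemma}

\begin{proof}
Assume that $\mathcal D$ is nonempty. On $\mathcal D$ we have $\Delta=\BigO_L(1)$, and $|X|$, $|Y|$, $|Z|$ are comparable to $\sqrt\lambda$ by \eqref{eCoercive}. By \eqref{eLip}, $\theta:=\tau-\tau(X,Y)=\BigO_L(\lambda^{-1/2})$. Write $\Theta(\kappa^0X)=Z+W$ and $\Theta(Y)=Z+W'$. Since $p(Z)=\lambda+\BigO_L(\sqrt\lambda)$,
\begin{align*}
f&=i\lambda\tau+\tfrac i2\sigma\big(e^{\theta H}(Z+W),Z+W'\big)+\BigO_L(1)\\
&=i\lambda\tau-i\theta p(Z)+\tfrac i2\sigma(W-W',Z)+\BigO_L(1)\\
&=i\lambda\big(\sfs(Y)-\sfs(\kappa^0X)\big)+\tfrac i2\sigma(W-W',Z)+\BigO_L(1).
\end{align*}
This is the second assertion.

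The bound on $\theta$ also gives $|K_Z|\leq C_L\lambda^{-1/2}$. There is $\eps>0$ such that $4\eps\leq\tau\leq\tau_1-4\eps$ on $\mathcal D$ for large $\lambda$, because $|\Delta|\geq c|X|$ for $\tau$ near $0$ or $\tau_1$. Divide the two sets defined by \eqref{eCut2} into boundedly many pieces $\mathcal X_i$ and $\mathcal Y_j$, on which $\sfs(\kappa^0X)$ and $\sfs(Y)$ vary by less than $\eps$.

Suppose that $K_Z$ is not identically zero on $\mathcal Y_j\times\mathcal X_i$. Throughout this product, $\eps\leq\tau(X,Y)\leq\tau_1-\eps$, and $\Delta=\BigO_L(1)$ whenever $|\tau-\tau(X,Y)|\leq\lambda^{-1/2}$. So $I_1\geq c_L\lambda^{-1/2}$ there. Testing Lemma \ref{lSchur} on the indicator functions of the two pieces gives
\[
\lambda^{-1/2}|\mathcal X_i|^{1/2}|\mathcal Y_j|^{1/2}\leq C_L\lambda^{-\delta}.
\]
This bounds the Hilbert--Schmidt norm of each piece of $K_Z$.
\end{proof}

\subsection{Existence of the limit}

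We use two results of real analytic geometry. First, if a globally subanalytic function $g(\xi,\eta)$ is integrable in $\eta$ for each $\xi$, then $\int g\,d\eta$ is a polynomial in globally subanalytic functions of $\xi$ and logarithms of such functions \cite{CLR}, \cite{CM}. In particular it is definable in the structure $\R_{\mathrm{an},\exp}$. Second, this structure is o-minimal \cite{DM}. Finite suprema over parameters preserve definability, and a definable function of one variable is eventually monotone.

For a positive integer $r$, the Schatten norm of $K_Z$ satisfies
\[
\|K_Z\|_{2r}^{2r}=\operatorname{tr}(K_Z^*K_Z)^r=\int e^{f_{\mathrm{tot}}}\prod_{j=1}^rm(\tau_j)\overline{m(\tau_j')}\,d\tau_j\,d\tau_j'\,dX_j\,dY_j,
\]
where, with $X_{r+1}=X_1$,
\[
f_{\mathrm{tot}}=\sum_{j=1}^r\Big(f(\tau_j,X_j,Y_j)+\overline{f(\tau_j',X_{j+1},Y_j)}\Big).
\]
Here the $\tau_j,\tau_j'$ are variables of integration, and all $2r$ triples range over $\mathcal D$.

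The function $f$ is a polynomial in $(\lambda,X,Y)$ with coefficients analytic in $\tau$ on a compact interval. The maps $X\mapsto\Theta(\kappa^0X)$ and $Y\mapsto\Theta(Y)$ are homogeneous and analytic on the unit sphere. So $f_{\mathrm{tot}}$ and the domain of integration are globally subanalytic in all variables, including $(\lambda,Z)$.

On this domain $f_{\mathrm{tot}}$ is bounded, uniformly in $Z$ and in large $\lambda$. Its real part lies in $[-2rL,0]$, and in its imaginary part the terms $f_1,f_2$ of Lemma \ref{lTube} cancel. Hence $e^{f_{\mathrm{tot}}}$ is globally subanalytic as well. It follows that
\[
N_r(\lambda)=\lambda^\delta\sup_Z\|K_Z\|_{2r}
\]
is definable for large $\lambda$. It is bounded by Lemma \ref{lTube}, so it converges as $\lambda\to\infty$.

Let $N_\infty(\lambda)=\lambda^\delta\sup_Z\|K_Z\|$. Interpolation with the Hilbert--Schmidt norm gives
\[
N_\infty\leq N_r\leq N_\infty^{1-1/r}C_L^{1/r}.
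\]
So $N_r\to N_\infty$ uniformly in large $\lambda$, and $N_\infty$ converges too. By Lemma \ref{lLoc}, the upper and lower limits of $\lambda^\delta\|K\|$ differ by at most $2C/L$. As $L$ is arbitrary, the limit exists. We have seen that it is finite and positive, and Theorem \ref{tMain} follows from \eqref{eReduce}. \qed

\section{Computation of the constant}\label{sConstant}

In this section $z$ is a regular value, and we prove Theorem \ref{tConstant}. The comparison with a family of local models is in the spirit of the method of limit operators \cite{RRS}.

\subsection{Geometry at a regular value}

Let $(\tau,X,Y)\in\mathcal T$ and $\kappa=\kappa^\tau$. Since $d\im p\neq0$ at $X$ and $Y$, neither $HX$ nor $HY$ is real. So $\delta=1/2$. Taking $w=is$ in \eqref{eSecond} gives
\begin{equation}\label{eStar}
B(\kappa Z+sHY)-B(Z)-2s\im\sigma(Z,HX)\geq0,\qquad s\in\R,\quad Z\in\C^{2n}.
\end{equation}
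Thus $B(HY)\geq0$. If $B(HY)=0$, the coefficient of $s$ must vanish for all $Z$. That coefficient is $2\im\sigma(\kappa Z,\overline{HY}-HY)$, so $HY$ would be real. Hence $B(HY)>0$. Replacing $Z$ by $Z-sHX$ shows in the same way that $B(HX)<0$. For real $W$ we have $B(HW)=-2b(W)/|z|^2$, so $b(X)>0>b(Y)$.

For $Z\in V_X$ we have $\sigma(\kappa Z,HY)=\sigma(Z,HX)=0$, so $P$ is canonical. After multiplying $Z$ by a unimodular number, we can write $PZ=\kappa Z+sHY$ with $s$ real. Then \eqref{eStar} shows that $P$ is positive.

The expansion in \eqref{eSecond} also shows that $t(\tau)+w/z\notin\Omega$ for small $w<0$. So $A(z')\geq\re(t(\tau)z')$ for $z'$ near $z$, with equality at $z$. If $A$ is differentiable at $z$, this determines $t(\tau)$. We assume this from now on, so that all dominant trajectories have the same time $\tau_0$. Write $\kappa=\kappa^{\tau_0}$.

\subsection{Reduction to a Gaussian model}

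At $(\tau_0,X_0,Y_0)\in\mathcal T$, the second-order term in the Taylor expansion of $\Psi(\kappa^\tau X,Y)$ is
\[
\phi(s,X,Y)=\Psi(\kappa X+sHY_0,Y)+\tfrac i2s\,\sigma(HY_0,\kappa X).
\]
Lemma \ref{lPhase} implies that $\re\phi\leq-c|\kappa X+sHY_0-Y|^2$. Define
\[
G_{X_0}(Y,X)=m(\tau_0)\int_\R e^{\phi(s,X,Y)}\,ds.
\]

\begin{lemma}\label{lModel}
We have $\lim_{\lambda\to\infty}\sqrt\lambda\,\|K\|=\sup_{\mathcal T}\|G_{X_0}\|$.
\end{lemma}

\begin{proof}
Substitute $\tau=\tau_0+s/\sqrt\lambda$. By \eqref{eMove}, \eqref{ef} and dominated convergence, the kernel of
\[
\sqrt\lambda\,e^{-i\lambda\tau_0}\,T^*_{\sqrt\lambda Y_0}\mathcal R\,T_{\sqrt\lambda X_0}
\]
tends pointwise to $G_{X_0}$. These operators are uniformly bounded, so they converge weakly to an operator $\mathcal G$ with kernel $G_{X_0}$. This proves the inequality $\geq$.

For the converse, fix $L$. Consider any sequence $(\lambda,Z)$ with $\lambda\to\infty$ and $\mathcal D(\lambda,Z)$ nonempty, and choose $(\tau_\lambda,X_\lambda,Y_\lambda)\in\mathcal D$. Along a subsequence, $(\tau_\lambda,X_\lambda/\sqrt\lambda,Y_\lambda/\sqrt\lambda)$ tends to some $(\tau_0,X_0,Y_0)\in\mathcal T$.

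We first show that $|X-X_\lambda|+|Y-Y_\lambda|\leq C_L$ on $\mathcal D$. By \eqref{eCut2}, $X=e^{\theta H}X_\lambda+\BigO_L(1)$ with $\theta$ real and bounded. A nonzero limit point $\theta_*$ of such $\theta$ would give two dominant trajectories starting at $X_0$ and $e^{\theta_*H}X_0$. Then $\kappa^{\tau_0+|\theta_*|}$ would map one of these two points to a real point, contrary to the uniqueness of $\tau_0$. So $\theta\to0$ uniformly. Since $HX_0$ is not real,
\[
c|\theta|\sqrt\lambda\leq|\im e^{\theta H}X_\lambda|=\BigO_L(1),
\]
and hence $X=X_\lambda+\BigO_L(1)$. The argument for $Y$ is the same.

Let $K_\lambda$ be the restriction of $K$ to the balls of radius $C_L$ about $Y_\lambda$ and $X_\lambda$. By Lemma \ref{lLoc}, $\|K_Z\|\leq\|K_\lambda\|+CL^{-1}\lambda^{-1/2}$. It therefore suffices to show that $\limsup\sqrt\lambda\|K_\lambda\|\leq\|G_{X_0}\|$ along a further subsequence.

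Locally uniformly in $(s,X,Y)$, we have
\[
f(\tau_\lambda+s/\sqrt\lambda,X_\lambda+X,Y_\lambda+Y)=l_\lambda(s,X,Y)+\phi(s,X,Y)+o(1),
\]
with $l_\lambda$ affine. The coefficients of $\re l_\lambda$ are bounded, because $\re f\leq0$ and $\re l_\lambda(0)\geq-L$. The coefficient of $s$ in $l_\lambda$ is bounded by \eqref{ef} and \eqref{eCut1}. A purely imaginary affine function of $(X,Y)$ can be removed without changing the operator norm. After removing one, we may assume that $l_\lambda\to l$, with $\re(l+\phi)\leq0$ everywhere. On the balls we have $|\Delta|\geq c|s|-C_L'$. So $\sqrt\lambda K_\lambda$, translated and modified in this way, converges in Hilbert--Schmidt norm to a restriction of $m(\tau_0)\int e^{l+\phi}\,ds$.

Move the origin to a maximum of the quadratic polynomial $\re(l+\phi)$. Then $l$ becomes a constant with nonpositive real part plus a purely imaginary linear function. For real $r$,
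\[
\phi(s,X+rX_0,Y+rY_0)=\phi(s,X,Y)-2irs+\tfrac{ir}2\big(\sigma(X,X_0)+\sigma(Y_0,Y)\big).
\]
So a second translation removes the term of $l$ which is linear in $s$. The limit kernel therefore has norm at most $\|G_{X_0}\|$.
\end{proof}

\subsection{The norm of the model}

Write $E=E(t(\tau_0))=\pm U_\kappa$. By \eqref{eE},
\[
m(\tau_0)e^{\phi}=(2\pi)^{-n}\langle ET_Xu_0,T_{sHY_0}^*T_Yv_0\rangle.
\]
Let $u$ and $v$ be polynomials times Gaussians, and expand them in coherent states. Since $\int|e^\phi|\,ds$ is bounded, Fubini's theorem gives the absolutely convergent integral
\begin{equation}\label{eG}
\langle\mathcal Gu,v\rangle=\int_\R\langle Eu,T^*_{sHY_0}v\rangle\,ds.
\end{equation}

Put $\beta_+=B(HY_0)^{1/2}$ and $\beta_-=(-B(HX_0))^{1/2}$. Make separate real canonical changes of variables in the source and the target, so that
\[
\ell_{HY_0}=\beta_+a_1,\qquad\ell_{HX_0}=\beta_-a_1^*.
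\]
The spaces $V_{X_0}$ and $V_{Y_0}$ then correspond to the last $n-1$ variables, which we mark with primes.

Let $\pm(\det\varphi''_{xy})^{1/2}e^\varphi$ be the Bargmann kernel of $E$ in these coordinates. The relation $\beta_+a_1E=E\beta_-a_1^*$ says that $\beta_+\partial_{x_1}\varphi=\beta_-\partial_{y_1}\varphi$. Hence
\[
\varphi(x,y)=\psi(\zeta,x',y'),\qquad\zeta=x_1/\beta_++y_1/\beta_-,
\]
for a quadratic form $\psi$. The shift in \eqref{eG} replaces $\zeta$ by $\zeta+is$, and absolute convergence implies $\re\psi''_{\zeta\zeta}>0$. Let $\tilde\varphi(x',y')$ be the critical value of $\psi$ with respect to $\zeta$. Gaussian integration and the Schur complement formula give
\[
\int e^{\psi(\zeta+is,x',y')}\,ds=\Big(\frac{2\pi}{\psi''_{\zeta\zeta}}\Big)^{1/2}e^{\tilde\varphi},\qquad
\det\varphi''_{xy}=\frac{\psi''_{\zeta\zeta}}{\beta_+\beta_-}\det\tilde\varphi''_{x'y'}.
\]
Therefore
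\[
\mathcal G=\pm\Big(\frac{2\pi}{\beta_+\beta_-}\Big)^{1/2}\Pi\otimes U'.
\]
Here $\Pi$ is the orthogonal projection onto $\ker a_1$ in $L^2(\R)$, and $U'$ has Bargmann kernel $(\det\tilde\varphi''_{x'y'})^{1/2}e^{\tilde\varphi}$.

For $Z\in V_{X_0}$, the operator $\ell_{\kappa Z}$ commutes with $T_{sHY_0}$. Using \eqref{eG} and $a_1\mathcal G=0$, we get $\mathcal G\ell_Z=\ell_{\kappa Z}\mathcal G=\ell_{PZ}\mathcal G$. By parts (1) and (3) of Proposition \ref{pOsc}, $U'=\pm U_P$. Part (4) now gives
\[
\|\mathcal G\|=\Big(\frac{2\pi}{\beta_+\beta_-}\Big)^{1/2}\nn(P)=\frac{\sqrt\pi\,|z|\,\nn(P)}{|b(X_0)b(Y_0)|^{1/4}}.
\]
This is continuous on the compact set $\mathcal T$. Together with Lemma \ref{lModel} and \eqref{eReduce}, it proves Theorem \ref{tConstant}. \qed

\section{Examples}\label{sExamples}

Both examples have the form $q=\bar\zeta\cdot M\zeta$ with $\zeta=(x+i\xi)/\sqrt2$. On $\C^{2n}$ use the coordinates $\zeta$ and $\zeta^\dagger=(x-i\xi)/\sqrt2$. Then
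\[
B=|\zeta^\dagger|^2-|\zeta|^2,\qquad\kappa_t(\zeta,\zeta^\dagger)=(e^{-tM}\zeta,e^{tM^{\mathsf T}}\zeta^\dagger).
\]
So the $\omega_j$ are the eigenvalues of $M$, and $\Omega=\{t:\|e^{-tM}\|\leq1\}$. For $t\in\Omega$, a real point has a real image exactly when $|e^{-tM}\zeta|=|\zeta|$. At a real point $X$ we have $b=\frac12(|M\zeta|^2-|M^*\zeta|^2)$, and $H_q^jX$ is real exactly when $M^j\zeta=(M^*)^j\zeta$.

\subsection{A Kramers--Fokker--Planck operator}

The critically damped operator has symbol
\[
q=\tfrac12(v^2+\eta^2)+\tfrac i2(v\xi-x\eta),
\]
and its matrix $M$ is unitarily equivalent to $\left(\begin{smallmatrix}1/2&1\\0&1/2\end{smallmatrix}\right)$. Here $k_0=1$ and there is a Jordan block, so the bound of \cite{Vi} is $\exp(Ch^{-3}\log\frac1h)$. We have $\Sigma=\{\re z>0\}$ and $\Gamma=[0,\infty)$. Every $z\in\Sigma$ is a regular value, because $\im(q/z)$ is nondegenerate.

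With $r=\re t$, the condition $\|e^{-tM}\|\leq1$ reads $|t|\leq2\sinh(r/2)$. Hence
\[
A(z)=\max_{r>0}\Big(r\re z-|\im z|\sqrt{2\cosh r-2-r^2}\Big).
\]
The square root is the $\ell^2$ norm of the sequence $(\sqrt{2/(2j)!}\,r^j)_{j\geq2}$, so it is strictly convex. The maximizing $r$ is therefore unique, and $A$ is differentiable.

Let $\im z>0$. In the triangular basis, the starting points of the dominant trajectories satisfy $\zeta_2=-e^{r/2}\zeta_1|t|/t$, and the flow exchanges $|\zeta_1|$ and $|\zeta_2|$. Imposing $\re q=\re z$ gives
\[
b(X)=-b(Y)=\frac{\cosh r-1}{\sinh r-r}\re z.
\]
The map $P$ sends the real tangent vector $i\zeta$ to a real vector. So the $2\times2$ matrix $\bar P^{-1}P$ has eigenvalue $1$ and determinant $1$, and $\nn(P)=1$. The case $\im z<0$ is symmetric. For all $z$ with $\re z>0$ and $\im z\neq0$, we conclude that
\[
\|R_h(z)\|=(1+o(1))\Big(\frac{\pi(\sinh r-r)}{h(\cosh r-1)\re z}\Big)^{1/2}e^{A(z)/h}.
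\]

\subsection{Proof of Proposition \ref{pExample}}

We start with a periodic matrix flow whose norm has a degenerate maximum. We then move its spectrum into the lower half-plane while preserving the degeneracy.

Let $J=\operatorname{diag}(0,1,\dots,4k+1)$. Let $w_j>0$ be the coefficients of $(1+s)^k(2+s)^{3k+1}$, normalized to have sum $1$. On $[0,2\pi]$, the function $\hat w(\tau)=\sum w_je^{-ij\tau}$ vanishes only at $\pi$, and there to order exactly $k$. Put
\[
x=(\sqrt{w_j})_j,\qquad S=e^{-i\pi J},\qquad y=Sx,\qquad G=1+\langle\cdot,y\rangle y.
\]
Then $\langle J^lx,y\rangle$ vanishes for $l<k$ but not for $l=k$.

Consider the space of matrices $V$ which commute with $S$ and satisfy $VJ^lx=V^*J^lx=0$ for $l<k$. We claim that their diagonals are arbitrary. Take the $2k+1$ indices of one parity, and let $\Pi$ be the monic polynomial with these roots. For a polynomial $g$ of degree at most $k$, let $v_g$ have entries $g(j)/(\sqrt{w_j}\,\Pi'(j))$ at these indices and $0$ elsewhere. Lagrange interpolation shows that $v_g\perp J^lx$ for $l<k$. So the matrices $\langle\cdot,v_{\tilde g}\rangle v_g$ belong to our space. Their diagonals span all functions on these indices, since the products $g\tilde g$ span the polynomials of degree at most $2k$. This proves the claim.

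The map from $V$ to the eigenvalues of $J+V$ is thus a submersion at $0$. For small $r,\eta\geq0$ we can choose $V$ continuously, with $V=0$ at $r=\eta=0$, so that $J+V$ has eigenvalues
\[
\frac{i\pi j}{r+i\pi}-i\eta,\qquad0\leq j\leq4k+1.
\]
Let $M_0=G(J+V)G^{-1}$ and $\nu(\tau)=\|e^{-(r+i\tau)M_0}\|$. Then $T:=e^{-(r+i\pi)M_0}$ is a scalar of modulus $e^{-\pi\eta}$ times $GSG^{-1}$. The latter maps $x$ to $2y$ and $y$ to $x/2$, and it is unitary on $\{x,y\}^\perp$. So $\nu(\pi)=2e^{-\pi\eta}$ is a simple singular value, attained at $x$.

For $l\leq k$ we have $M_0^lx=GJ^lx$ and $(M_0^*)^lx=G^{-1}J^lx$. These agree for $l<k$ and differ for $l=k$. Hence $W_\theta=e^{-i\theta M_0^*}e^{i\theta M_0}$ satisfies $W_\theta x=x+\BigO(\theta^k)$. With $x_\theta=e^{i\theta(J+V)}x$, we have $\langle Vx_\theta,x_\theta\rangle=\BigO(\theta^{2k})$, and so
\[
\langle W_\theta x,x\rangle=|x_\theta|^2+3|\langle x_\theta,y\rangle|^2=1+\BigO(\theta^{2k}).
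\]
Since the top singular value of $T$ is simple, these two estimates give
\[
\nu(\pi+\theta)^2=\max_u\frac{|Tu|^2}{\langle W_\theta u,u\rangle}=\nu(\pi)^2+\BigO(\theta^{2k}).
\]

When $r=\eta=0$, a computation in a plane containing $y$ and $e^{-i\tau J}y$ gives
\[
\nu(\tau)^2+\nu(\tau)^{-2}=\tfrac{17}4-\tfrac94|\hat w(\tau)|^2.
\]
In that case $\pi$ is the only maximum point on $[0,2\pi]$, and $\nu^{(2k)}(\pi)<0$. Both properties persist for small $r$ and $\eta$, because the lower derivatives at $\pi$ remain zero.

Fix a small $\eta>0$. As $r\to0$ we have $e^{-2\pi iM_0}\to e^{-2\pi\eta}$. So for small $r>0$, the point $\pi$ is the only maximum point of $\nu$ on $[0,\infty)$, and the spectrum of $M_0$ lies in the open lower half-plane. Let
\[
M=M_0+r^{-1}\log\nu(\pi).
\]
For small $r$ the Hermitian part of $M$ is positive definite. We have $\|e^{-(r+i\tau)M}\|\leq1$ for $\tau\geq0$, with equality only at $\tau=\pi$. The equality shows that $\im q$ takes positive values, and eigenvectors give negative values. The range of $q$ is a convex cone, so $1\in\Sigma\setminus\Gamma$. Moreover $A(1)=r$, and the dominant trajectories run from multiples of $x$ to multiples of $y$.

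We have already seen that $k(X)=k$. At $r=\eta=0$, the vectors $M_0y=\frac12GJy$ and $M_0^*y=2G^{-1}Jy$ differ, since $y$ is not an eigenvector of $J$. So $k(Y)=1$ for small parameters, and $\delta(1)=\frac14+\frac1{4k}$. \qed

\section{Resolvent bounds in the whole plane}\label{sGlobal}

We prove Theorem \ref{tGlobal}, taking $h=1$ by scaling. As in \cite{HSV} and \cite{Vi}, we split off the polynomials of low degree. For the remainder we use decay of the semigroup, as in \cite{AV}, in place of a subelliptic estimate.

By \cite[Proposition 2.2]{Vi} and the remarks after it, we may regard $Q$ as
\[
Mx\cdot\partial_x+\mu_0=\sum_j\omega_jx_j\partial_j+\mu_0+\mathcal J,\qquad\mathcal J=-i\sum_j\gamma_jx_{j+1}\partial_j.
\]
It acts on the entire functions in $L^2(\C^n,e^{-2\Phi})$, where $\Phi$ is a positive definite real quadratic form, and polynomials are dense. Here $\gamma_j=1$ if $j$ and $j+1$ lie in the same Jordan block, and $\gamma_j=0$ otherwise.

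Let $\|\cdot\|_0$ be the norm for which the $x^\alpha/\sqrt{\alpha!}$ are orthonormal, and let $u_j$ be the homogeneous part of $u$ of degree $j$. Comparing $\Phi$ with radial weights gives
\begin{equation}\label{eCompare}
\|u_j\|_0\leq C^{j+1}\|u\|,\qquad\|u_j\|\leq C^{j+1}\|u_j\|_0.
\end{equation}
We have $e^{-tQ}u=e^{-t\mu_0}u\circ e^{-tM}$ and $\|u_j\circ e^{-tM}\|_0\leq\|e^{-tM}\|^j\|u_j\|_0$. Let $\Pi_mu=\sum_{j\leq m}u_j$. Since $e^{-tM}\to0$, there is a fixed $T$ such that $\|(1-\Pi_m)e^{-TQ}\|\leq Ce^{-m}$ for all $m$.

Take $m=\lceil C_0N\rceil$ with $C_0$ large, and let $Q_m$ be the restriction of $Q$ to the range of $\Pi_m$. Then
\[
(Q-z)\Big(\int_0^Te^{-t(Q-z)}\,dt+(Q_m-z)^{-1}\Pi_me^{-T(Q-z)}\Big)=1-(1-\Pi_m)e^{-T(Q-z)},
\]
and the last term has norm at most $1/2$. As $e^{-tQ}$ is a contraction,
\[
\|(Q_m-z)^{-1}\|\leq\|(Q-z)^{-1}\|\leq e^{CN}\big(1+\|(Q_m-z)^{-1}\|\big).
\]
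By \eqref{eCompare}, we may measure $(Q_m-z)^{-1}$ in $\|\cdot\|_0$ at the cost of a factor $e^{\BigO(N)}$.

In this norm, the range of $\Pi_m$ is an orthogonal sum of invariant subspaces, obtained by fixing the degree in the variables of each Jordan block. On the subspace containing $x^\alpha$ we have $Q_m=\mu_\alpha+\mathcal J$, $\|\mathcal J\|_0\leq CN$, and $\mathcal J^{\nu+1}=0$, where $\nu=\nu_\alpha\leq CN$. With $w=z-\mu_\alpha$,
\[
(z-Q_m)^{-1}=\sum_{j=0}^{\nu}w^{-j-1}\mathcal J^j.
\]
Let $u$ be the normalized monomial in this subspace which involves only the first variable of each block. The vectors $\mathcal J^ju$ are orthogonal. The top coefficient of $e^{s\mathcal J}u$ as a polynomial in $s$ shows that
\[
\|\mathcal J^\nu u\|_0=\nu!\prod_j\big((r_j-1)!\big)^{-\alpha_j}\geq e^{-CN}N^\nu.
\]
So on this subspace
\[
1+\|(Q_m-z)^{-1}\|_0=e^{\BigO(N)}(1+N/|w|)^{1+\nu}.
\]
This proves the theorem with the supremum restricted to $|\alpha|\leq m$. For $|\alpha|>m$ we have $|z-\mu_\alpha|\geq c|\alpha|$, so the remaining terms in the supremum are $\BigO(N)$. \qed

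\begin{thebibliography}{99}

\bibitem{AV} A. Aleman and J. Viola, \emph{On weak and strong solution operators for evolution equations coming from quadratic operators}, J. Spectr. Theory 8 (2018), 33--121.

\bibitem{BM} W. Bordeaux Montrieux, \emph{Estimation de r\'esolvante et construction de quasimode pr\`es du bord du pseudospectre}, arXiv:1301.3102.

\bibitem{Bo} L. S. Boulton, \emph{Non-self-adjoint harmonic oscillator, compact semigroups and pseudospectra}, J. Operator Theory 47 (2002), 413--429.

\bibitem{BK} M. Brunet and P. Kramer, \emph{Complex extension of the representation of the symplectic group associated with the canonical commutation relations}, Rep. Math. Phys. 17 (1980), 205--215.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999), 981--1015.

\bibitem{CM} R. Cluckers and D. J. Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. 156 (2011), 311--348.

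\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski, \emph{Pseudospectra of semiclassical (pseudo-)differential operators}, Comm. Pure Appl. Math. 57 (2004), 384--415.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{Hi} J. Hilgert, \emph{A note on Howe's oscillator semigroup}, Ann. Inst. Fourier 39 (1989), 663--688.

\bibitem{HPS} M. Hitrik and K. Pravda-Starov, \emph{Spectra and semigroup smoothing for non-elliptic quadratic operators}, Math. Ann. 344 (2009), 801--846.

\bibitem{HSV} M. Hitrik, J. Sj\"ostrand and J. Viola, \emph{Resolvent estimates for elliptic quadratic differential operators}, Anal. PDE 6 (2013), 181--196.

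\bibitem{Ho83} L. H\"ormander, \emph{$L^2$ estimates for Fourier integral operators with complex phase}, Ark. Mat. 21 (1983), 283--307.

\bibitem{Ho} L. H\"ormander, \emph{Symplectic classification of quadratic forms, and general Mehler formulas}, Math. Z. 219 (1995), 413--449.

\bibitem{Howe} R. Howe, \emph{The oscillator semigroup}, Proc. Sympos. Pure Math. 48 (1988), 61--132.

\bibitem{OPP} M. Ottobre, G. A. Pavliotis and K. Pravda-Starov, \emph{Some remarks on degenerate hypoelliptic Ornstein--Uhlenbeck operators}, J. Math. Anal. Appl. 429 (2015), 676--712.

\bibitem{PS} K. Pravda-Starov, \emph{On the pseudospectrum of elliptic quadratic differential operators}, Duke Math. J. 145 (2008), 249--279.

\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, \emph{Limit operators and their applications in operator theory}, Birkh\"auser, 2004.

\bibitem{Sj} J. Sj\"ostrand, \emph{Resolvent estimates for non-selfadjoint operators via semigroups}, in: Around the research of Vladimir Maz'ya III, Springer, 2010, 359--384.

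\bibitem{Vi} J. Viola, \emph{Spectral projections and resolvent bounds for partially elliptic quadratic differential operators}, J. Pseudo-Differ. Oper. Appl. 4 (2013), 145--221; arXiv:1206.3767.

\bibitem{Vi2} J. Viola, \emph{The elliptic evolution of non-self-adjoint degree-2 Hamiltonians}, arXiv:1701.00801.

\end{thebibliography}

\end{document}
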